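\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osig}{\overline{\sigma}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
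\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tors}{\operatorname{tors}}

\begin{document}
\title{Torsion Degrees on CM Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Torsion Degree Theorem and the Isogeny Torsion Theorem of Bourdon and Clark from CM elliptic curves to CM abelian varieties with arbitrary endomorphism ring. We estimate the degree in which any finite subgroup becomes rational, with constants depending only on the dimension $g$, and for large $N$ we find the exact least degree in which $(\Z/N\Z)^g$ occurs. For large $d$, the largest torsion subgroup in degree at most $d$ has order exactly the $g$th power of the maximum for CM elliptic curves. We prove the Hindry--Ratazzi bound with a constant independent of the CM variety when $g \leq 4$, and in several cases of arbitrary dimension. We also show that such a bound for all CM varieties would imply the $\ell$-torsion conjecture for class groups of imaginary quadratic fields.
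\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
An abelian variety $A$ of dimension $g$ over a subfield of $\OQ \subset \C$ has \textbf{complex multiplication (CM)} if $\End^0 A = \End(A_{/\OQ}) \otimes \Q$ contains a commutative semisimple algebra of dimension $2g$. For $g=1$, the least degrees in which torsion points appear are known exactly. Bourdon and Clark found them over the CM field \cite{BC} and over $\Q$ \cite{BCII}; see also \cite{CGPS}. Less is known for $g \geq 2$. Silverberg \cite{Si88} and Gaudron--R\'emond \cite{GR18} bounded the order of a rational torsion point in terms of $g$ and the degree, and Lombardo \cite{Lo17} estimated the degrees of the full $\ell^n$-division fields of simple CM varieties. Here we treat all finite subgroups of all CM abelian varieties.

The following notation is in force throughout. We let $A$ be a CM abelian variety of dimension $g$, let $K$ be the center of $\End^0 A$, with maximal order $\OO_K$, and put $\OO = K \cap \End(A_{/\OQ})$. We let $\T \subset \Res_{K/\Q} \mathbb{G}_m$ be the Mumford--Tate torus of $A$ and $V \subset K$ its Lie algebra. Implied constants depend only on $g$, and on $\eps > 0$ where it appears. Those involving $\eps$ may be ineffective.

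\subsection{The Torsion Degree Theorem}
Our starting point is the following result \cite[Thm. 1.2]{BC}.

\begin{thm}[Bourdon--Clark]
\label{BCTHM}
For an imaginary quadratic order $\OO$ with ring class field $H_{\OO}$ and for $N \in \Z^+$, consider the number fields $F \supset H_{\OO}$ over which some $\OO$-CM elliptic curve has a rational point of order $N$. The least value $T(\OO,N)$ of $[F:H_{\OO}]$ divides all other values, and it is given by an explicit formula.
\end{thm}

For a finite subgroup $X \subset A(\OQ)$, let $d(A,X)$ be the least degree of a number field over which $A_{/\OQ}$ has a model with every point of $X$ rational. Put
\[ I_X = \{x \in \OO \mid xX = 0\}, \qquad \Lambda_X = V \cap I_X. \]
For a lattice $\Lambda \subset V$ with basis $x_1,\ldots,x_r$, put $\delta(\Lambda) = |\det \Tr_{K/\Q}(x_a x_b)|^{1/2}$. Let $c(A)$ be the order of the cokernel of the reflex norm on class groups (see \S 2.1), and let $\omega(n)$ be the number of primes dividing $n$.

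\begin{thm}
\label{DEGREE}
Let $X$ be a finite subgroup of a CM abelian variety $A$. \\
a) There is $C > 1$, depending only on $g$, such that
\[ C^{-1-\omega(\# X)}\, [\Lambda_0:\Lambda_X] \leq \frac{d(A,X)}{d(A,0)} \leq C^{1+\omega(\# X)}\, [\Lambda_0:\Lambda_X]. \]
b) We have $\delta(\Lambda_X)^{1-\eps} \ll c(A)\, d(A,X) \ll \delta(\Lambda_X)^{1+\eps}$.
\end{thm}

When $g = 1$ we have $V = K$ and $[\Lambda_0:\Lambda_X] = \# \OO/I_X$, whereas the exact count in \cite[\S 7]{BC} involves $\#(\OO/I_X)^{\times}$. Thus a) extends that count to every dimension, at the cost of a bounded factor at each prime. The next result has no such loss.

\begin{thm}[Torsion Degree Theorem in dimension $g$]
\label{EXACT}
Let $g \geq 1$ and $M \mid N$. \\
a) For each $\eps > 0$ there is $\eta = \eta(g,\eps) > 0$ with the following property. Let $F$ be a number field of degree at most $\eta (MN)^{3/2-\eps}$, and let $A_{/F}$ be a CM abelian variety of dimension $g$ with
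\[ (\Z/M\Z \times \Z/N\Z)^g \hookrightarrow A(F). \]
Then $A$ is $F$-isogenous to $E^g$, where $E_{/F}$ is a CM elliptic curve with $\Z/M\Z \times \Z/N\Z \hookrightarrow E(F)$, and $F$ contains the CM field of $E$. \\
b) Let $d_g(M,N)$ be the least degree of a number field over which some $g$-dimensional CM abelian variety has $(\Z/M\Z \times \Z/N\Z)^g$ among its rational points. There is $N_0(g)$ such that for all $N \geq N_0(g)$ we have $d_g(M,N) = d_1(M,N)$ and
\[ d_g(1,N) = \min_{\OO}\ 2 \cdot \# \Pic \OO \cdot T(\OO,N), \]
the minimum being over all imaginary quadratic orders.
\end{thm}

For $g \geq 2$ the exponent $3/2$ cannot be increased. Indeed, if $E$ and $E'$ have distinct CM fields, then by Theorem \ref{DEGREE}a) the variety $E^{g-1} \times E'$ acquires full $N$-torsion in degree $N^{3+o(1)}$.

\subsection{The Isogeny Torsion Theorem}
Bourdon and Clark showed that, over a field containing the CM field, the number of rational torsion points on a CM elliptic curve divides that on an isogenous curve with maximal endomorphism ring \cite[Thm. 1.3]{BC}. This persists in every dimension.

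\begin{thm}
\label{ITT}
Let $A$ be a CM abelian variety over a number field $F$, with all endomorphisms defined over $F$. There is an $F$-isogenous variety $A'$ with $\OO_K \subset \End A'$, and for every such $A'$ we have
\[ \# A(F)[\tors] \mid \# A'(F)[\tors]. \]
\end{thm}

\subsection{Uniform Bounds on the Torsion Subgroup}
Let $A_{/\OQ}$ be isogenous to $\prod_{i=1}^k A_i^{n_i}$, with the $A_i$ simple and pairwise nonisogenous. For $\varnothing \neq I \subset \{1,\ldots,k\}$, let $A_I = \prod_{i \in I} A_i^{n_i}$, with Mumford--Tate torus $\T_I$, and put
\[ \gamma(A) = \max_I \frac{2 \dim A_I}{\dim \T_I}. \]
For a \emph{fixed} CM variety $A$ and varying $F$, the order of $A(F)[\tors]$ is $O_{A,\eps}([F:\Q]^{\gamma(A)+\eps})$, and no smaller exponent works. This is the CM case of a conjecture of Hindry and Ratazzi; see Ratazzi \cite{Ra07} and Le Fourn--Lombardo--Zywina \cite[Thm. 1.1]{LLZ}. We ask whether
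\begin{equation}
\label{UHR}
\# A(F)[\tors] \ll [F:\Q]^{\gamma(A)+\eps}
\end{equation}
holds with a constant depending only on $g$ and $\eps$. The closest earlier bound we know is that of Gaudron and R\'emond \cite{GR25}: with $d = [F:\Q]$ and $h(A)$ the stable Faltings height,
\[ \# A(F)[\tors] \leq (6g)^{8g} d^g \max(1,h(A),\log d)^g. \]
Its exponent is $g$ whatever the value of $\gamma(A)$.

\begin{thm}
\label{UNIFORM}
Let $A$ be a CM abelian variety of dimension $g$ over a number field $F$. \\
a) Let $m \geq 0$ be the largest multiplicity of an elliptic curve as an isogeny factor of $A_{/\OQ}$. Then
\[ \# A(F)[\tors] \ll [F:\Q]^{\max(m,\,2g/3)+\eps}. \]
b) The optimal bound (\ref{UHR}) holds in each of the following cases: \\
(i) $g \leq 4$; \\
(ii) $A_{/\OQ}$ is isogenous to a product of elliptic curves; \\
(iii) the reflex norm has connected kernel; \\
(iv) $\gamma(A) \geq 2g/3$.
\end{thm}

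Case (iii) includes the generic situation, in which all CM types of $K$ are Galois conjugate. Let $\mathcal{T}_g(d)$ be the maximum of $\# A(F)[\tors]$ over CM abelian varieties of dimension $g$ over number fields of degree at most $d$. Clark and Pollack \cite[Thm. 1.1]{CP17} proved that $\limsup \mathcal{T}_1(d)/(d \log\log d) = e^{\gamma_0}\pi/\sqrt{3}$, where $\gamma_0$ is Euler's constant.

\begin{thm}
\label{EXTREMAL}
For each $g$ and all sufficiently large $d$ we have $\mathcal{T}_g(d) = \mathcal{T}_1(d)^g$. In particular,
\[ \limsup_{d \to \infty} \frac{\mathcal{T}_g(d)}{(d \log \log d)^g} = \left( \frac{e^{\gamma_0} \pi}{\sqrt{3}} \right)^g. \]
\end{thm}

We do not prove (\ref{UHR}) for all CM varieties, and our last result identifies the obstacle. The \textbf{$\ell$-torsion conjecture} predicts that $\# \Cl_L[\ell] \ll_{\ell,[L:\Q],\eps} |\Delta_L|^{\eps}$ for all primes $\ell$ and number fields $L$. For odd $\ell$ it is open even for imaginary quadratic fields.

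\begin{thm}
\label{CLASSGROUP}
a) The $\ell$-torsion conjecture implies (\ref{UHR}) for all CM abelian varieties. \\
b) If (\ref{UHR}) holds for the geometrically simple CM abelian varieties of every dimension, then the $\ell$-torsion conjecture holds for imaginary quadratic fields and every $\ell$.
\end{thm}

\section{Preliminaries}

\subsection{Foundations}
We call a quantity \textbf{bounded} if it is bounded in terms of $g$. A prime is \textbf{large} if it exceeds a suitable constant depending only on $g$, and \textbf{small} otherwise. When working at a prime $p$ we fix an embedding $\OQ \hookrightarrow \OQ_p$. We then write $v$ for the valuation with $v(p) = 1$, and $W$ for the valuation ring of the maximal unramified extension of $\Q_p$. Put $H = H_1(A(\C),\Z)$. If $A$ is defined over $F$, then $\rho$ denotes the action of $\fg_F = \Gal(\OQ/F)$ on $H \otimes \widehat{\Z}$.

We have $K = \prod_i K_i$, where $K_i = \End^0 A_i$ is a CM field of degree $2g_i = 2\dim A_i$. Put $\Sigma_i = \Hom(K_i,\OQ)$ and $\Sigma = \bigsqcup_i \Sigma_i$. Let $L$ be the compositum of the fields $\sigma(K)$ for $\sigma \in \Sigma$, and let $G = \Gal(L/\Q)$. Let $\Phi \subset \Sigma$ be the CM type, and let $\mu \in \Z^{\Sigma}$ be its indicator function. The cocharacter group of $\T$ is
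\[ Y = \Z^{\Sigma} \cap \Q[G]\mu. \]
It contains $\one = \mu + \overline{\mu} = (1,\ldots,1)$. Put $r = \operatorname{rank} Y$ and $\Pi = Y/\Z[G]\mu$. For given $g$ there are only finitely many triples $(G,\Sigma,\Phi)$ up to isomorphism, so any quantity determined by this triple is bounded.

The \textbf{reflex norm} $\NN \colon \Res_{L/\Q} \mathbb{G}_m \to \T$ sends $x$ to the norm of $\mu(x)$. Its kernel is connected iff $\Pi = 0$. For a compact open subgroup $U \subset \T(\A_f)$, put
\[ C(U) = \T(\A_f)/\T(\Q)U, \]
and let $R(U) \subset C(U)$ be the image of $\NN(\A_{L,f}^{\times})$. Let $U_{\max} = \T(\A_f) \cap \widehat{\OO}_K^{\times}$, the maximal compact subgroup, and put
\[ d_{\max} = \# R(U_{\max}), \qquad c(A) = [C(U_{\max}):R(U_{\max})]. \]
Every $x \in \T(\Q)$ satisfies $x\overline{x} \in \Q$. Hence $\T(\Q) \cap U_{\max}$ consists of roots of unity and has bounded order.

We view each $\sigma \in \Sigma$ as a linear form on $Y$. It takes the values $0$ and $1$ on the conjugates of $\mu$, and $\sigma(\one) = 1$. The form $\nu = \sigma + \osig$ does not depend on $\sigma$.

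\begin{lemma}
\label{THREE}
Distinct elements of $\Sigma$ give distinct forms on $Y$. If $\sigma' \notin \{\sigma,\osig\}$, then $\sigma,\osig,\sigma'$ are linearly independent.
\end{lemma}
\begin{proof}
The commutant of $\T$ on $H_1(\prod_i A_i(\C),\Q)$ is the commutative algebra $K$, so the weights have multiplicity one. The pair $(\sigma,\osig)$ takes the values $(1,0)$ and $(0,1)$ on $\{\mu,\overline{\mu}\}$. So $\sigma,\osig$ are independent, and a relation $\sigma' = x\sigma + y\osig$ forces $\{x,y\} = \{0,1\}$.
\end{proof}

\subsection{Lattices in the Lie Algebra}
Identifying $x \in K$ with $(\sigma x)_{\sigma}$, we have $V = (Y \otimes L)^G$ and
\[ \Lambda_{\max} \coloneqq V \cap \OO_K = (Y \otimes \OO_L)^G. \]
Put $\delta_{\max} = \delta(\Lambda_{\max})$. The trace form on $V$ comes from the standard inner product on $Y$. So if $\theta_1,\ldots,\theta_r \in \Sigma$ are independent and $x_1,\ldots,x_r$ is a basis of a lattice $\Lambda \subset V$, then
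\begin{equation}
\label{DETEQ}
\det(\theta_a(x_b))^2 = \pm q\, \delta(\Lambda)^2,
\end{equation}
where $q$ lies in a finite subset of $\Q_{>0}$ depending only on $g$.

Let $p$ be large. Its inertia group in $G$ is cyclic, say generated by $\tau$ of order $e$, and $L$ generates over $W$ the field $W[1/p](p^{1/e})$. For $z \in \{0,\frac1e,\ldots,\frac{e-1}{e}\}$, let $Y_z$ be the eigenspace of $\tau$ on $Y \otimes W$ such that $\tau$ fixes $p^z Y_z$. Then $Y \otimes W = \bigoplus_z Y_z$ and
\begin{equation}
\label{TAME}
\Lambda_{\max} \otimes W = (Y \otimes W[p^{1/e}])^{\tau} = \bigoplus_z p^z Y_z.
\end{equation}

\begin{lemma}
\label{CONDUCTOR}
The integer $\delta_{\max}^2$ is within a bounded factor of the Artin conductor of $Y \otimes \Q$. A large prime divides it iff it ramifies in $L$. Moreover $|\Delta_L| \ll \delta_{\max}^{O(1)}$ and $\delta_{\max} \ll \prod_i |\Delta_{K_i}|^{O(1)}$.
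\end{lemma}
\begin{proof}
At a small prime there are finitely many possibilities for the $G$-algebra $L \otimes \Q_p$, so all the valuations in question are bounded. Let $p$ be large. For $z \neq 0$ the ranks of $Y_z$ and $Y_{1-z}$ agree, so (\ref{DETEQ}) and (\ref{TAME}) give
\[ v(\delta_{\max}^2) = 2\sum_z z \operatorname{rank} Y_z = r - \operatorname{rank} Y_0. \]
This is the conductor exponent. It is positive iff $e > 1$, since $G$ acts faithfully on $Y$ by Lemma \ref{THREE}. The remaining assertions follow.
\end{proof}

\subsection{Results Used}
Besides class field theory and the Tate--Nakayama theorem, we use the following.

\begin{thm}
\label{QUOTED}
a) (Main Theorem of Complex Multiplication \cite[\S 3]{Mi07}) Let $s \in \fg_L$, and let $x \in \A_{L,f}^{\times}$ correspond to $s|_{L^{\operatorname{ab}}}$ under the suitably normalized Artin map. There is a $K$-linear quasi-isogeny $\alpha \colon A \to A^s$ with $\alpha(\NN(x)y) = s(y)$ for all $y \in H \otimes \A_f$. \\
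b) (Silverberg \cite{Si92}) Let $B,B'$ be abelian varieties over a number field $F$, and let $n \geq 3$. All geometric homomorphisms $B \to B'$ are defined over $F(B[n],B'[n])$. \\
c) (Tsimerman \cite[Thm. 1.3]{Ts12}) If $\mathfrak{f}$ is the Artin conductor of $Y \otimes \Q$, then
\[ \mathfrak{f}^{1/2-\eps} \ll \# C(U_{\max}) \ll \mathfrak{f}^{1/2+\eps}. \]
d) (Tsimerman \cite[Cor. 3.3]{Ts18}, from the averaged Colmez formula) If $\End A_i = \OO_{K_i}$, then $\max(1,h(A_i)) \ll |\Delta_{K_i}|^{\eps}$. \\
e) (Gaudron--R\'emond \cite[Thm. 1.2]{GR14}) Let $(B,\mathcal{L})$ be a geometrically simple polarized abelian variety of dimension $n$ over a number field $F \subset \C$. Every nonzero period $x$ of $B$ satisfies
\[ (\deg_{\mathcal{L}} B)^{1/n} \ll_n \|x\|_{\mathcal{L}}^2\, [F:\Q] \max(1,h(B),\log \deg_{\mathcal{L}} B). \]
f) (See Kani \cite[Thm. 2]{Ka11}) An abelian variety over $\OQ$ that is isogenous to a power of a CM elliptic curve is a product of elliptic curves.
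\end{thm}

No regulator appears in c) because $\T(\Q) \cap U_{\max}$ is finite.

\section{Proof of the Isogeny Torsion Theorem}
\noindent
The following lemma is a form of the classical inequality between the colength of an ideal and its multiplicity. Its proof uses the Northcott--Rees device of a generic element.

\begin{lemma}
\label{GENERIC}
Let $H_p$ be a free $\Z_p$-module of rank $n$, and let $J$ be a set of commuting endomorphisms of $H_p$. Let $\chi_1,\ldots,\chi_n \colon J \to \OQ_p$ be the diagonal entries in a simultaneous triangularization. If $J$ kills a finite subgroup $X$ of $H_p[1/p]/H_p$, then
\[ v(\# X) \leq \sum_{a=1}^n \min_{x \in J} v(\chi_a(x)). \]
\end{lemma}
\begin{proof}
We may assume that each minimum $m_a$ is finite, attained at $x_a \in J$. Consider $x = \sum_a w_a x_a$ with $w_a \in W$. The inequality $v(\chi_a(x)) > m_a$ is a nontrivial linear condition on the residues of $w_1,\ldots,w_n$. As $\overline{\F}_p$ is infinite, we can arrange that $v(\chi_a(x)) = m_a$ for all $a$. Write $X = H'/H_p$. Then $x$ maps $H' \otimes W$ into $H_p \otimes W$, so $v(\# X) \leq v(\det x) = \sum_a m_a$.
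\end{proof}

\begin{proof}[Proof of Theorem \ref{ITT}]
The group $\rho(\fg_F)$ commutes with $\End^0 A$, so it lies in $\widehat{\OO}_K^{\times}$. Thus the lattice $\OO_K H$ defines a suitable $A'$. Given any such $A'$ and a prime $p$, let $\mathfrak{b}$ be the ideal of $\OO_K \otimes \Z_p$ generated by $J = \{\rho(s) - 1 \mid s \in \fg_F\}$. The Tate module of $A'$ is isomorphic to $\prod_i (\OO_{K_i} \otimes \Z_p)^{n_i}$, and $A'(F)[p^{\infty}] = A'[\mathfrak{b}]$. Hence
\[ v(\# A'(F)[p^{\infty}]) = \sum_i n_i \sum_{\sigma \in \Sigma_i} \min_{x \in J} v(\sigma x). \]
By Lemma \ref{GENERIC} this is at least $v(\# A(F)[p^{\infty}])$.
\end{proof}

For a finite subgroup $X \subset A(\OQ)$, we put
\[ \fa = I_X \OO_K = \prod_i \fa_i, \qquad |\fa_i| = \# \OO_{K_i}/\fa_i, \qquad t_i = t_i(X) = |\fa_i|^{1/(2g_i)}. \]
The ring $\OO$ acts on every abelian subvariety and every quotient of $A_{/\OQ}$. Lemma \ref{GENERIC} with $J = I_X$ therefore gives the following.

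\begin{cor}
\label{ORDER}
Let $B$ be an abelian subvariety or a quotient of $A_{/\OQ}$, isogenous to $\prod_i A_i^{m_i}$. Then $\# B[I_X]$ divides $\prod_i |\fa_i|^{m_i}$. In particular, $\# X \leq \prod_i t_i^{2g_i n_i}$.
\end{cor}

\section{The Field of Definition of a Finite Subgroup}
\noindent
We first express $d(A,X)$ through the reflex norm, following the treatment of Galois orbits of special points by Tsimerman \cite{Ts12} and Ullmo--Yafaev \cite{UY15}. We then replace the resulting group index by a lattice index. The $p$-adic exponential is used for a related purpose by Richard and Yafaev \cite{RY24}.

\subsection{Reciprocity}
Put $U_X = \{u \in U_{\max} \mid u - 1 \in I_X \otimes \widehat{\Z}\}$. This is the subgroup of $\T(\A_f)$ that preserves $H \otimes \widehat{\Z}$ and fixes $X$ pointwise.

\begin{prop}
\label{RECIP}
We have $d(A,X) \asymp \# R(U_X)$.
\end{prop}
\begin{proof}
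For each $U$, class field theory gives a surjection $\fg_L \to R(U)$.

Step 1: Let $A$ have a model over $F$ with $X \subset A(F)$. After an extension of bounded degree, $F$ contains $L$ and $A[3] \subset A(F)$, so all endomorphisms are defined over $F$. For $s \in \fg_F$, Theorem \ref{QUOTED}a) gives $\rho(s) = \alpha \NN(x)$. Here $\alpha$ commutes with $\End^0 A$, so $\alpha \in K^{\times}$. The Weil pairing shows that $\alpha \overline{\alpha} \in \Q$.

Let $\xi = \prod_{\sigma} \sigma^{e_{\sigma}}$ be a character of $\Res_{K/\Q} \mathbb{G}_m$ that is trivial on $\T$. As $\one \in Y$, we have $\sum e_{\sigma} = 0$, so all conjugates of $\xi(\alpha)$ have absolute value $1$. Also $\xi(\alpha) = \xi(\rho(s))$ is a unit congruent to $1$ modulo $3$. It is thus a root of unity, and equal to $1$. Hence $\alpha \in \T(\Q)$ and $\rho(s) \in U_X$. So $s$ has trivial image in $R(U_X)$, and $\# R(U_X)$ divides $[F:L]$.

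Step 2: The group $U = U_{X + A[3]}$ has bounded index in $U_X$. Let $F/L$ be the extension cut out by $R(U)$, and fix a polarization $\lambda$ of $A_{/\OQ}$. For $s \in \fg_F$, write $\NN(x) = qu$ with $q \in \T(\Q)$ and $u \in U$. Then $\beta = \alpha q$ satisfies $\beta(uy) = s(y)$. So $\beta$ is an isomorphism $A \to A^s$ that agrees with $s$ on $X + A[3]$. By the Weil pairing, $\beta^* \lambda^s$ is a multiple of $\lambda$ by a positive rational number lying in $\widehat{\Z}^{\times}$, so it equals $\lambda$. A polarized abelian variety has no nontrivial automorphism fixing its $3$-torsion. Hence these isomorphisms form a descent datum, which gives a model over $F$ with $X$ rational.
\end{proof}

\begin{lemma}
\label{RELATIVE}
Let $U' \subset U$ be compact open subgroups of $\T(\A_f)$ that are products of local groups and differ at no more than $n$ primes. Then
\[ \# R(U')/\# R(U) = e^{O(1+n)}\, [U:U']. \]
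\end{lemma}
\begin{proof}
The kernel $Z$ of $C(U') \to C(U)$ is the quotient of $U/U'$ by the image of $\T(\Q) \cap U$, so $\# Z \asymp [U:U']$. The ratio to be estimated is $\#(Z \cap R(U'))$. Since $\Z[G]\mu$ has finite index in $Y$, there is a bounded $w \in \Z^+$ such that the $w$th power map of $\T$ factors through $\NN$. So $Z \cap R(U') \supset Z^w$. Closed subgroups of $(\OO_K \otimes \Z_p)^{\times}$ have a bounded number of generators, so $Z$ has $O(n)$ generators and $[Z:Z^w] \leq w^{O(n)}$.
\end{proof}

\subsection{Linearization}
Fix $p$. Write $\OO_{K,p} = \OO_K \otimes \Z_p$ and $V_p = V \otimes \Q_p$. For an open additive subgroup $J \subset \OO_{K,p}$ that is closed under multiplication, put
\[ U(J) = \T(\Q_p) \cap \OO_{K,p}^{\times} \cap (1+J). \]

\begin{lemma}
\label{LINEAR}
We have $[U(\OO_{K,p}):U(J)] \asymp [V_p \cap \OO_{K,p} : V_p \cap J]$. If $p$ is large and unramified in $L$ and the second index is $1$, then so is the first.
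\end{lemma}
\begin{proof}
Step 1: The exponential is an isomorphism $p^2(V_p \cap J) \to U(p^2 J)$, and
\[ [U(J):U(p^2J)] \leq [J:p^2J] \leq p^{4g}. \]
Applying this to $J$ and to $\OO_{K,p}$ settles the small primes. From now on $p$ is large.

Step 2: Let $\fr$ be the radical of $\OO_{K,p}$. For $x \in \fr$, the Cayley--Hamilton theorem gives $x^{2g} \in p\Z_p[x]$. As $p > 2g+1$, the terms $x^n/n!$ lie in $x\Z_p[x]$ for $n \geq 1$ and tend to $0$. So the exponential and the logarithm give inverse isomorphisms between $V_p \cap J \cap \fr$ and $U(J \cap \fr)$. It remains to show, for every $J$, that the images of $U(J)$ and of $V_p \cap J$ in $\OO_{K,p}/\fr$ have comparable sizes.

Step 3: Adjoin the zero map to $\Sigma$, and write $\sigma \sim \sigma'$ if $v(\sigma x - \sigma' x) > 0$ for all $x \in J$. Let $\kappa$ be the number of classes not containing $0$, and put
\[ J' = \{x \in \OO_{K,p} \mid \sigma x = \sigma' x \text{ whenever } \sigma \sim \sigma'\}. \]
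Inertia preserves each class, so $J'$ is an \'etale $\Z_p$-algebra of rank $\kappa$, and $J' \cap \fr = pJ'$. The image of $J$ in $\OO_{K,p}/\fr$ is a product of finite fields with exactly $\kappa$ nonzero homomorphisms to $\overline{\F}_p$, so it has dimension $\kappa$. For $x \in J$, the limit of $x^{p^{n!}}$ lies in $J \cap J'$ and is congruent to $x$ modulo $\fr$. So $J \cap J'$ surjects onto $J'/pJ'$, and $J' \subset J$ by Nakayama's lemma.

Step 4: Let $S \subset \T_{/\Q_p}$ be defined by the equations $\sigma(u-1) = \sigma'(u-1)$ for $\sigma \sim \sigma'$. This subgroup has a bounded number of components, and its identity component is an unramified torus, say of dimension $n$. By Step 3, the elements of $U(J)$ of finite order prime to $p$ are exactly those of $S(\Q_p)$. They map isomorphically onto the image of $U(J)$ modulo $\fr$, which therefore has size $\asymp p^n$.

The lattice $V_p \cap J'$ has rank $n$ and is saturated in $J'$. So the image of $V_p \cap J$ modulo $\fr$ has dimension at least $n$. Conversely, the injection $(\OO_{K,p}/\fr) \otimes \overline{\F}_p \to \overline{\F}_p^{\Sigma}$ carries this image into the subspace of $Y \otimes \overline{\F}_p$ on which $\sigma = \sigma'$ whenever $\sigma \sim \sigma'$. Since $p$ is large, that subspace has dimension $n$. So the image has size $p^n$, proving the first assertion.

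Under the hypotheses of the second assertion we have $n = r$, so $S = \T$. Step 2 gives $U(J \cap \fr) = U(\fr)$, and hence $U(J) = U(\OO_{K,p})$.
\end{proof}

\subsection{Proof of Theorem \ref{DEGREE}}
The ideals $I_0 = \OO$ and $I_X$ agree locally at all $p \nmid \# X$. So part a) follows from Proposition \ref{RECIP} and Lemmas \ref{RELATIVE} and \ref{LINEAR}.

For part b), put $\delta = \delta(\Lambda_X) = \delta_{\max} [\Lambda_{\max}:\Lambda_X]$. By Lemmas \ref{CONDUCTOR} and \ref{LINEAR}, the groups $U_X$ and $U_{\max}$ agree at every large prime not dividing $\delta^2$. Since $e^{O(\omega(\delta^2))} \ll \delta^{\eps}$, the same three results give
\begin{equation}
\label{KEY}
\delta^{-\eps} \ll \frac{d(A,X)}{d_{\max}\, [\Lambda_{\max}:\Lambda_X]} \ll \delta^{\eps}.
\end{equation}
As $c(A) d_{\max} = \# C(U_{\max})$, we conclude by Theorem \ref{QUOTED}c) and Lemma \ref{CONDUCTOR}. \qed

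\subsection{The Cokernel of the Reflex Norm}
Part a) below, and the use of genus theory in part b), go back to \cite[\S 5]{Ts12}.

\begin{prop}
\label{COKER}
a) We have $c(A) \ll \#(\Pi \otimes \Cl_L)_G$. \\
b) In cases (i), (ii) and (iii) of Theorem \ref{UNIFORM}b) we have $c(A) \ll \delta_{\max}^{\eps}$, and hence $\delta(\Lambda_X) \ll d(A,X)^{1+\eps}$.
\end{prop}
\begin{proof}
a) Let $C_L$ be the id\`ele class group. The cokernel of the norm $Y \otimes C_L \to \T(\A)/\T(\Q)$ embeds in $\widehat{H}^0(G,Y \otimes C_L) \cong \widehat{H}^{-2}(G,Y)$. So the induced map $(Y \otimes \Cl_L)_G \to C(U_{\max})$ has bounded cokernel. It sends the image of $\Z[G]\mu \otimes \Cl_L$ onto $R(U_{\max})$.

b) Write $\Cl_L = C_L/\mathcal{U}$, where $\mathcal{U}$ is the image of the unit id\`eles. The kernel of the norm $(C_L)_G \to C_{\Q}$ is $\widehat{H}^{-1}(G,C_L) \cong \widehat{H}^{-3}(G,\Z)$. Hence
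\[ \#(\Cl_L)_G \ll [C_{\Q}:N_{L/\Q}\, \mathcal{U}] \leq (\# G)^{\omega(\Delta_L)} \ll \delta_{\max}^{\eps}. \]
By a) it now suffices to show that $G$ acts trivially on each composition factor of $\Pi$. In case (iii) we have $\Pi = 0$.

In case (ii), $G$ is an elementary abelian $2$-group. We have $2\mu = \one + \sum_i y_i$, where $y_i = \pm(1,-1) \in \Z^{\Sigma_i}$, and $\one,y_1,\ldots,y_k$ are eigenvectors for distinct characters of $G$. So they span $\Z[\frac12][G]\mu$, which is therefore saturated in $\Z[\frac12]^{\Sigma}$. Thus $\Pi$ is a $2$-group acted on by a $2$-group, as required.

In case (i), restriction to $\Phi$ maps $\{y \in \Z^{\Sigma} \mid y + \overline{y} \in \Z\one\}$ onto $\Z^{\Phi}$ with kernel $\Z\overline{\mu}$. So $\Pi$ is the torsion subgroup of the quotient of $\Z^{\Phi}$ by a set of $\{0,1\}$-vectors. This set contains $(1,\ldots,1)$ and is closed under complementation. If it contains a standard basis vector, we may delete that coordinate without changing the quotient. We repeat this as long as possible. Since $\# \Phi \leq 4$, either only constant vectors remain, or the relations are generated by $(1,1,1,1)$ and some of $(1,1,0,0)$, $(1,0,1,0)$, $(1,0,0,1)$. The quotient is $\Z/2\Z$ if all three occur and is torsion-free otherwise. So $\# \Pi \leq 2$.
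\end{proof}

\section{Lower Bounds on the Degree}
\noindent
We fix a finite subgroup $X \subset A(\OQ)$ and keep the notation $\fa$, $t_i$ of \S 3.

\subsection{A Determinant Bound}

\begin{prop}
\label{DETBOUND}
We have $\# X \ll \delta(\Lambda_X)^{\gamma(A)}$.
\end{prop}
\begin{proof}
Order the factors so that $t_1 \geq \cdots \geq t_k$, and put $t_{k+1} = 1$. Let $r_j$ be the rank of $\Sigma_1 \cup \cdots \cup \Sigma_j$, with $r_0 = 0$. Then
\[ r_j = \dim \T_{\{1,\ldots,j\}} \geq \gamma(A)^{-1} \sum_{i \leq j} 2g_i n_i. \]
Choose independent $\theta_1,\ldots,\theta_r \in \Sigma$, of which $r_j - r_{j-1}$ lie in $\Sigma_j$. Since $\Lambda_X \subset \fa$, the determinant in (\ref{DETEQ}) lies in $\prod_a \theta_a(\fa)\OO_L$. Taking norms to $\Q$, we get
\[ \delta(\Lambda_X) \gg \prod_j t_j^{r_j - r_{j-1}} = \prod_j \left( \frac{t_j}{t_{j+1}} \right)^{r_j} \geq \prod_i t_i^{2g_i n_i/\gamma(A)}. \]
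Now apply Corollary \ref{ORDER}.
\end{proof}

\subsection{A Bound Without Class Groups}
To use Proposition \ref{DETBOUND} we need to control $c(A)$. The next result avoids this, at the price of using only three characters.

\begin{prop}
\label{CUBIC}
If $i \neq j$, or if $i = j$ and $g_i \geq 2$, then $t_i^2 t_j \ll d(A,X)^{1+\eps}$.
\end{prop}

The main point is the following local inequality. For a prime $p$ and $\theta \in \Sigma$, put $a(\theta) = \min_{x \in \fa} v(\theta x)$.

\begin{lemma}
\label{LOCAL}
Let $\sigma' \notin \{\sigma,\osig\}$. For large $p$ we have
\[ v([\Lambda_{\max}:V \cap \fa]) \geq a(\sigma) + a(\osig) + \lfloor a(\sigma') \rfloor. \]
For small $p$ the same holds up to a bounded additive error.
\end{lemma}
\begin{proof}
For small $p$, extend $\sigma,\osig,\sigma'$ to $r$ independent elements of $\Sigma$ and apply (\ref{DETEQ}) to $V \cap \fa$, recalling that $v(\delta_{\max})$ is bounded. Now let $p$ be large.

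Step 1: Decompose each $\theta \in \Sigma$ as $\sum_z \theta_z$, where $\theta_z$ agrees with $\theta$ on $Y_z$ and vanishes on the other eigenspaces. The $\theta_z$ lie in $\Hom(Y,\Z[\zeta_e,1/e])$ and come from a finite list. So their linear dependencies are the same in characteristics $0$ and $p$. For each integer $n \geq 0$, put
\[ S_n = \operatorname{span} \{ \theta_z \mid \theta \in \Sigma,\ n + z < a(\theta) \} \subset \Hom(Y,\Q(\zeta_e)). \]
Filter (\ref{TAME}) by valuation. The graded piece of valuation $n+z$ is $Y_z/pY_z$. The part of it coming from $(V \cap \fa) \otimes W$ is killed by every $\theta$ with $a(\theta) > n+z$. Therefore
\[ v([\Lambda_{\max}:V \cap \fa]) \geq \sum_{n \geq 0} \dim S_n. \]

Step 2: Fix $n$. Put $\alpha = \min(1,\max(0,a(\sigma)-n))$, and define $\alpha'$ likewise using $\osig$. Put $\beta = 1$ if $a(\sigma') \geq n+1$, and $\beta = 0$ otherwise. It suffices to show that
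\[ \dim S_n \geq \alpha + \alpha' + \beta. \]
By symmetry we may assume that $\alpha \geq \alpha'$. If $\beta = 1$ then $\sigma' \in S_n$, which settles the case $\alpha = 0$.

Case 1: Suppose $0 < \alpha + \alpha' \leq 1$. Then $\sigma_0 \in S_n$, and it is enough to show that $\sigma_0$ and $\sigma'$ are independent. Both take the value $1$ at $\one$, so otherwise they are equal. But $\sigma_0$ is the average of the forms $\tau^j \sigma$, and all of these, like $\sigma'$, take only the values $0$ and $1$ on the conjugates of $\mu$. So $\sigma_0 = \sigma'$ would force $\sigma = \sigma'$, contrary to Lemma \ref{THREE}.

Case 2: Suppose $\alpha + \alpha' > 1$. Then $\alpha > \frac12$ and $\alpha' > 0$. So $S_n$ contains $\nu = \sigma_0 + \osig_0$ and every $\sigma_z$ with $z \leq \frac12$. Let $S' \subset S_n$ be spanned by $\nu$ if $\beta = 0$, and by $\nu,\sigma'$ if $\beta = 1$. By Lemma \ref{THREE}, we have $\dim S' = 1+\beta$ and $\sigma \notin S'$. The space $S'$ is stable under $\zeta_e \mapsto \zeta_e^{-1}$, which exchanges $\sigma_z$ and $\sigma_{1-z}$ for $z \neq 0$. So if $S_n = S'$, then $S'$ would contain every $\sigma_z$ and hence $\sigma$. Thus $\dim S_n \geq 2+\beta$.
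\end{proof}

The fractional part of $a(\sigma')$ is recovered from the field of definition of $A$. This is a direct application of the period theorem, in the manner of \cite{Ts18}.

\begin{lemma}
\label{PERIOD}
For each $j$ we have $|\Delta_{K_j}|^{1/(2g_j)} \ll d_{\max}^{1+\eps}$.
\end{lemma}
\begin{proof}
Choose each $A_i$ to have period lattice $\OO_{K_i}$. By Proposition \ref{RECIP} applied to $\prod_i A_i^{n_i}$, and by Theorem \ref{QUOTED}b), the variety $B = A_j$ and its polarizations are defined over a field of degree $\ll d_{\max}$.

Put $D = |\Delta_{K_j}|$. By Minkowski's second theorem, the purely imaginary elements of $\OO_{K_j}$ form a lattice of covering radius $\ll D^{1/2}$ in their real span. So there is such an element $\xi$ with $\operatorname{Im} \varphi(\xi)$ positive and $\asymp D^{1/2}$ for all $\varphi \in \Phi \cap \Sigma_j$. The Riemann form $\Tr(\xi \overline{x} y)$ gives a polarization $\mathcal{L}$ with
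\[ \|1\|_{\mathcal{L}}^2 \asymp D^{1/2}, \qquad \deg_{\mathcal{L}} B = g_j!\, |N_{K_j/\Q}(\xi) D|^{1/2} \asymp D^{(g_j+1)/2}. \]
Theorem \ref{QUOTED}d) and e) now give $D^{1/(2g_j)} \ll d_{\max} D^{\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{CUBIC}]
Choose $\sigma \in \Sigma_i$ and $\sigma' \in \Sigma_j \setminus \{\sigma,\osig\}$. If $\sigma'$ induces a prime of $K_j$ with ramification index $e'$ over $p$, then the fractional part of $a(\sigma')$ is at most $1 - 1/e'$. This is at most the valuation of the image under $\sigma'$ of the different of $K_j$. Averaging Lemma \ref{LOCAL} over the embeddings $L \hookrightarrow \OQ_p$ and then taking the product over $p$, we get
\[ t_i^2 t_j \ll |\Delta_{K_j}|^{1/(2g_j)}\, [\Lambda_{\max}:V \cap \fa] \ll d_{\max}^{1+\eps}\, [\Lambda_{\max}:\Lambda_X]. \]
Lemmas \ref{CONDUCTOR} and \ref{PERIOD} give $\delta_{\max} \ll d_{\max}^{O(1)}$. So (\ref{KEY}) yields $d_{\max}[\Lambda_{\max}:\Lambda_X] \ll d(A,X)^{1+\eps}$, and the result follows.
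\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{UNIFORM}}
Put $X = A(F)[\tors]$ and $d = [F:\Q] \geq d(A,X)$. Cases (i), (ii) and (iii) of part b) follow from Propositions \ref{COKER} and \ref{DETBOUND}. Since $\gamma(A) \geq m$, case (iv) follows from part a).

For part a), order the factors so that $t_1 \geq t_2 \geq \cdots$. We use Corollary \ref{ORDER} and Proposition \ref{CUBIC}. If $g_1 \geq 2$, then $\# X \leq t_1^{2g} \ll d^{2g/3+\eps}$. If $g_1 = 1$ and $k = 1$, then $m = g = \gamma(A)$ and case (ii) applies. If $g_1 = 1$ and $k \geq 2$, put $\kappa = \max(n_1,2g/3)$. Then $2\kappa \geq 2n_1$ and $3\kappa \geq 2g$, so
\[ \# X \leq \left( \frac{t_1}{t_2} \right)^{2n_1} t_2^{2g} \leq \left( \frac{t_1}{t_2} \right)^{2\kappa} t_2^{3\kappa} = (t_1^2 t_2)^{\kappa} \ll d^{\kappa+\eps}. \]
As $n_1 \leq m$, this completes the proof. \qed

\subsection{Forms of a Power of an Elliptic Curve}
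Suppose that $A_{/\OQ}$ is isogenous to $E^g$. Then $V = K$ is imaginary quadratic and $\Lambda_X = I_X$. Proposition \ref{COKER} gives
\begin{equation}
\label{ELLIPTIC}
|\fa| \leq \delta(I_X) \ll d(A,X)^{1+\eps}.
\end{equation}
The next result shows that torsion is small unless the endomorphisms are rational. For elliptic curves with maximal order, part a) is in \cite[\S 6.2]{CP17}.

\begin{prop}
\label{FORMS}
Let $[F:\Q] = d$. Let $A_{/F}$ be geometrically isogenous to the $g$th power of a CM elliptic curve, and suppose that some endomorphism of $A$ is not defined over $F$. \\
a) We have $\# A(F)[\tors] \ll d^{\max(g-1,\,2g/3)+\eps}$. \\
b) If $(\Z/N\Z)^g \hookrightarrow A(F)$, then $N^{3/2} \ll d^{1+\eps}$.
\end{prop}
\begin{proof}
Put $X = A(F)[\tors]$.

Case 1: Suppose some $s \in \fg_F$ acts nontrivially on $K$. Then $I_X$ is stable under complex conjugation. Let $n$ be the exponent of $X$, so that $I_X \cap \Z = n\Z$, and let $y$ generate the group of purely imaginary elements of $I_X$. Then $2I_X \subset \Z n \oplus \Z y$ and $n \mid y^2$. Hence $\delta(I_X) \gg n|y| \geq n^{3/2}$, and (\ref{ELLIPTIC}) gives $n^{3/2} \ll d^{1+\eps}$. This proves b).

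On each Tate module $\rho(s)$ anticommutes with $y$, so its eigenvalues form $g$ pairs $\pm\lambda$. In each pair, $\min(v(\lambda-1),v(-\lambda-1)) \leq v(2)$. Lemma \ref{GENERIC} with $J = \{\rho(s)-1,\ n\}$ gives $\# X \mid (2n)^g$, proving a).

Case 2: Otherwise some $s \in \fg_F$ acts $K$-linearly on $\End^0 A \cong M_g(K)$ with order $q > 1$, and $q$ is bounded by Theorem \ref{QUOTED}b). Fix $p$, and put $H_p = H \otimes \overline{\Z}_p$. Write $H_p[1/p] = H_{\sigma} \oplus H_{\osig}$ for the decomposition into eigenspaces of $K$, each of dimension $g$. On each summand $\rho(s)^q$ is scalar but $\rho(s)$ is not. So $\rho(s)$ has two eigenvalues there whose ratio is a $q$th root of unity $\zeta \neq 1$. Since $v(\zeta-1) \leq v(q)$, there are eigenvalues $\lambda$ on $H_{\sigma}$ and $\lambda'$ on $H_{\osig}$ with
\[ v(\lambda-1) \leq v(q), \qquad v(\lambda'-1) \leq v(q). \]
Lemma \ref{GENERIC} with $J = I_X \cup \{\rho(s)-1\}$ now gives $\# X \mid q^2 |\fa|^{g-1}$. With (\ref{ELLIPTIC}), this proves a).

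For b), put $n = v(N)$. There is a rank $g$ direct summand $H'$ of $H_p$ with $JH' \subset p^n H_p$. Put $P(t) = (t-\lambda)(t-\lambda')$ and $b = v(P(1)) \leq 2v(q)$, and suppose that $n > b$. For $y \in H'$ we have
\[ P(1)^{-1} P(\rho(s))\, y \equiv y \pmod{p^{n-b} H_p}. \]
So $H'' = P(1)^{-1} P(\rho(s)) H'$ is a rank $g$ direct summand of $H_p$, and $I_X H'' \subset p^{n-b} H_p$. It lies in the image of $P(\rho(s))$, which is the sum of proper subspaces of $H_{\sigma}$ and $H_{\osig}$. Neither projection can be injective on $H''$, so $H''$ contains a primitive vector in each eigenspace. Thus $v(\sigma x), v(\osig x) \geq n - b$ for all $x \in I_X$. This also holds trivially if $n \leq b$. Hence $|\fa| \geq N^2/q^4$, and (\ref{ELLIPTIC}) gives b).
\end{proof}

\subsection{Proof of Theorem \ref{EXTREMAL}}
Taking $g$th powers shows that $\mathcal{T}_g(d) \geq \mathcal{T}_1(d)^g$. A CM elliptic curve over $\Q$ acquires full $N$-torsion in degree at most $2N^2$, so $\mathcal{T}_1(d) \gg d$.

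Let $A_{/F}$ attain $\mathcal{T}_g(d)$, so that $\# A(F)[\tors] \gg d^g$. For large $d$, Theorem \ref{UNIFORM}a) forces $m = g$. Proposition \ref{FORMS}a) then forces all endomorphisms to be defined over $F$. So $A$ is $F$-isogenous to $E^g$ for an $\OO_K$-CM elliptic curve $E_{/F}$. By Theorem \ref{ITT},
\[ \mathcal{T}_g(d) \leq (\# E(F)[\tors])^g \leq \mathcal{T}_1(d)^g. \]
The value of the upper limit follows from the theorem of Clark and Pollack. \qed

\subsection{Torsion in Class Groups}
We now prove Theorem \ref{CLASSGROUP}. The group $\Pi$ has bounded order, so by Proposition \ref{COKER}a) and Lemma \ref{CONDUCTOR} the $\ell$-torsion conjecture gives $c(A) \ll \delta_{\max}^{\eps}$. Part a) then follows from Theorem \ref{DEGREE}b) and Proposition \ref{DETBOUND}.

For part b), genus theory lets us assume that $\ell$ is odd. Fix $n \geq 2$, and put $\Gamma = (\Z/\ell\Z)^n$, written multiplicatively. Fix a totally real abelian field $K_0$ with Galois group $\Gamma \times \langle \iota \rangle$, where $\iota$ has order $2$. In this proof, constants may depend on $K_0$. For squarefree $D \in \Z^+$, put $K = K_0(\sqrt{-D})$ and $g = 2\ell^n$. Then $G = \Gamma \times \langle \iota \rangle \times \langle \mathsf{c} \rangle$, where $\mathsf{c}$ is complex conjugation. We identify $\Z^{\Sigma}$ with $\Z[G]$ and write $*$ for the involution induced by inversion. The norm of a cocharacter $y$ acts on $K^{\times}$ as $y^*$.

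Step 1: We construct a CM type. Choose $u = \sum_{x \in \Gamma \setminus \{1\}} u_x x$ with $u_x = \pm 1$ and $u_{x^{-1}} = -u_x$. The trivial character of $\Gamma$ kills $u$. Every other character satisfies $\chi(u) \equiv -1 \pmod 2$. Hence
\[ f = u(1+\iota) + (1-\iota) \]
has all coefficients $\pm 1$ and is killed only by the trivial character of $\Gamma \times \langle \iota \rangle$. Let $\Phi$ be the CM type for which $\mu^*$ maps to $f$ under $\mathsf{c} \mapsto -1$, and let $A = \C^g/\Phi(\OO_K)$.

The characters occurring in $Y$ are the trivial one and the $g-1$ odd characters other than that of $\Q(\sqrt{-D})$. So $r = g$. A proper power of a simple variety would have $r \leq g/2+1 < g$. Hence $A$ is simple and $\gamma(A) = 2$. Lemma \ref{CONDUCTOR} gives $\delta_{\max} \ll D^{(g-1)/2}$.

Step 2: We bound $c(A)$ from above. Let $X = A[\sqrt{-D}]$, of order $D^g$. If $x \in \Lambda_{\max}$, then $x + \overline{x} \in \Z$. As $D$ is squarefree, we also have $\Delta_{K_0}(x - \overline{x}) \in \sqrt{-D}\,\OO_K$. So $[\Lambda_{\max}:\Lambda_X] \ll D$ and $\delta(\Lambda_X) \ll D^{(g+1)/2}$. On the other hand, (\ref{UHR}) gives $d(A,X) \gg D^{g/2-\eps}$. By Theorem \ref{DEGREE}b),
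\[ c(A) \ll D^{1/2+\eps}. \]

Step 3: We bound $c(A)$ from below. Let $B$ be the summand of $\Cl_K \otimes \Z_{\ell}$ on which $\mathsf{c} = -1$ and $\iota = 1$. Let $\mathcal{I}$ be the augmentation ideal of $\Z_{\ell}[\Gamma]$. The image of $C(U_{\max}) \to \Cl_K$ contains $Y^* \Cl_K$, and the image of $R(U_{\max})$ is $\mu^* \Cl_K$. These project onto $\mathcal{I}B$ and $uB$ respectively, so $c(A) \geq \#(\mathcal{I}B/uB)$. The map $\mathcal{I} \otimes_{\Z_{\ell}[\Gamma]} B \to \mathcal{I}B$ is onto, with kernel $H_1(\Gamma,B)$. Since $\mathcal{I}/\mathcal{I}^2 \cong \Gamma$, the module $\mathcal{I}/(u)$ surjects onto the trivial module $(\Z/\ell\Z)^{n-1}$. Therefore
\[ c(A) \geq \frac{\#(B_{\Gamma}/\ell B_{\Gamma})^{n-1}}{\# H_1(\Gamma,B)}. \]

The norm induces a map $B_{\Gamma} \to \Cl_{\Q(\sqrt{-D})} \otimes \Z_{\ell}$ whose cokernel has order at most $g$. So $\#(B_{\Gamma}/\ell B_{\Gamma}) \gg \# \Cl_{\Q(\sqrt{-D})}[\ell]$. For the denominator, consider the exact sequence
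\[ 1 \to \OO_K^{\times} \to (K \otimes \R)^{\times} \times \widehat{\OO}_K^{\times} \to C_K \to \Cl_K \to 1. \]
In any fixed degree, the Tate cohomology of $\Gamma$ in each of the first three terms is bounded independently of $D$. For the first term this holds because it has a bounded number of generators, and for the third by Tate's theorem. For the second, only the primes ramified in $K/K^{\Gamma}$ contribute. These divide $\Delta_{K_0}$, and each contributes a bounded amount by local class field theory. So $H_1(\Gamma,B) \subset \widehat{H}^{-2}(\Gamma,\Cl_K)$ has bounded order.

Steps 2 and 3 give $(\# \Cl_{\Q(\sqrt{-D})}[\ell])^{n-1} \ll D^{1/2+\eps}$. As $n$ is arbitrary, the proof is complete. \qed

\section{The Torsion Degree Theorem}

\subsection{Reduction to a Power of an Elliptic Curve}

\begin{prop}
\label{MIXED}
Let $X \subset A(\OQ)$ be isomorphic to $(\Z/M\Z \times \Z/N\Z)^g$, where $M \mid N$. If $A_{/\OQ}$ is not isogenous to a power of an elliptic curve, then $(MN)^{3/2} \ll d(A,X)^{1+\eps}$.
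\end{prop}
\begin{proof}
Put $n = N/M$ and $X' = MX \cong (\Z/n\Z)^g$. Since $X \supset A[M]$, we have $I_X = M I_{X'}$, so $t_i(X) = M t_i(X')$. In the rest of the proof, $\fa_i$ and $t_i$ refer to $X'$, and $t_1 \geq t_2 \geq \cdots$. Note that $M^3 n^{3/2} = (MN)^{3/2}$.

If $g_1 \geq 2$, then Corollary \ref{ORDER} gives $t_1^3 \geq n^{3/2}$, and Proposition \ref{CUBIC} applied to $X$ finishes the proof. So suppose $g_1 = 1$, in which case $k \geq 2$. As $t_1^2 t_2 \geq (t_1 t_2)^{3/2}$, by the same proposition it suffices to show that $t_1 t_2 \geq n$. Put $h = g - n_1 \geq 1$.

Case 1: Suppose $n_1 \leq h$. Then Corollary \ref{ORDER} gives $n^g \leq t_1^{2n_1} t_2^{2h} \leq (t_1 t_2)^g$.

Case 2: Suppose $n_1 > h$. Let $B \subset A_{/\OQ}$ be the abelian subvariety isogenous to $A_1^{n_1}$. By Theorem \ref{QUOTED}f), it is a product of elliptic curves $E_1 \times \cdots \times E_{n_1}$. Each $E_j[I_{X'}]$ is killed by $n$ and has order dividing $|\fa_1|$, by Corollary \ref{ORDER}.

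Fix a prime $p$. The $p$-part of $\prod_j E_j[I_{X'}]$ is a product of $n_1$ pairs of cyclic groups. The $p$-part of $X' \cap B$ is a subgroup generated by $n_1 + h$ elements, so its order divides the product of the orders of some $n_1+h$ of these cyclic groups. Any such selection contains $h$ complete pairs, and each of the other $n_1 - h$ selected groups has order dividing $n$. Letting $p$ vary, we get
\[ \#(X' \cap B) \leq |\fa_1|^h n^{n_1-h} = t_1^{2h} n^{n_1-h}. \]
By Corollary \ref{ORDER}, the image of $X'$ in $A/B$ has order at most $t_2^{2h}$. So $n^{n_1+h} \leq (t_1 t_2)^{2h} n^{n_1-h}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{EXACT}}
a) Take $\eta$ sufficiently small. By Proposition \ref{MIXED}, $A$ is geometrically isogenous to a power of an elliptic curve. All its endomorphisms are defined over $F$: for $M \geq 3$ this is Theorem \ref{QUOTED}b), and for $M \leq 2$ it follows from Proposition \ref{FORMS}b). The action on the tangent space then shows that $F \supset K$. By Theorem \ref{QUOTED}f), $A$ is a product $E_1 \times \cdots \times E_g$. This decomposition is given by idempotents, so it is defined over $F$, and the $E_j$ are $F$-isogenous.

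Every $E_j$ has full $M$-torsion over $F$. For each prime $p \mid N$, some $E_{j(p)}(F)$ has a point whose order is the $p$-part of $N$. So it contains the $p$-part of $\Z/M\Z \times \Z/N\Z$. Let $Z_p$ be the $p$-part of the kernel of an $F$-isogeny $E_1 \to E_{j(p)}$, and put
\[ E = E_1 \Big/ \sum_{p \mid N} Z_p. \]
Both $E$ and $E_{j(p)}$ are quotients of $E_1/Z_p$ by $F$-rational subgroups of order prime to $p$. Hence $E(F)[p^{\infty}] \cong E_{j(p)}(F)[p^{\infty}]$ for each $p \mid N$, and $E$ has the required properties.

b) Taking $g$th powers shows that $d_g(M,N) \leq d_1(M,N)$. We check that this degree lies in the range of part a). Put $n = N/M$, let $b$ be the largest integer with $b^2 < 4n$, and put $\Delta = b^2 - 4n$. Then $0 < -\Delta \leq 5\sqrt{n}$. Let $\varpi = (b+\sqrt{\Delta})/2$ and $\OO = \Z[\varpi]$, so that $\OO/\varpi\OO \cong \Z/n\Z$. On $E = \C/\OO$, the group $X = E[M\varpi]$ is isomorphic to $\Z/M\Z \times \Z/N\Z$, and $\delta(\Lambda_X) = |\Delta|^{1/2} MN$. By Theorem \ref{DEGREE}b),
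\[ d_1(M,N) \ll (MN)^{5/4+\eps}. \]

So for $N \geq N_0(g)$, part a) applies to any $A_{/F}$ attaining $d_g(M,N)$. It produces an elliptic curve over $F$, which gives $d_1(M,N) \leq d_g(M,N)$. Now take $M = 1$. If this curve has CM by $\OO$, then $F$ contains the CM field and hence $H_{\OO}$. By Theorem \ref{BCTHM}, the degree $[F:\Q]$ is divisible by $2 \cdot \# \Pic \OO \cdot T(\OO,N)$. The same theorem shows that each of these numbers is at least $d_1(1,N)$. This proves the formula. \qed

\end{document}
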